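\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Quest}[Th]{Question}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\om}{\omega}
\newcommand{\si}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\uph}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}

\title{Non weakly Whyburn $P$-spaces of minimal cardinality and character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a zero-dimensional $P$-space of cardinality $\aleph_1$ which is not weakly Whyburn, and another one of character $\aleph_2$. Both values are optimal. The first example answers questions of Pelant, Tkachenko, Tkachuk and Wilson and of Bella, Costantini and Spadaro; the earlier ZFC examples have size continuum. The least character of an example of cardinality $\aleph_1$ is the dominating number $\fd(\om_1)$, and the corresponding results hold at every uncountable regular cardinal. We also give a ZFC example of weight $\aleph_{\om+1}$, and use it to prove that the $\om$-modification of $\beta\om$ is weakly Whyburn if and only if CH holds. Finally, we study how small a Lindel\"of example can be.
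\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``space'' means Hausdorff space. For notation and standard facts we refer to \cite{E} and \cite{J}.

A subset $F$ of a space $X$ is \emph{almost closed} and converges to $x$ when $\overline F\stm F=\{x\}$. The space is \emph{Whyburn} if, whenever $x\in\overline A\stm A$, some almost closed subset of $A$ converges to $x$. It is \emph{weakly Whyburn} if every non-closed $A$ has an almost closed subset converging to a point outside $A$. An equivalent requirement is that $\overline F\stm A$ be a singleton for some $F\si A$, since then $\overline F\cap A$ is almost closed. Both properties pass to closed subspaces.

For an uncountable regular cardinal $\kappa$, a \emph{$P_\kappa$-space} is one in which the intersection of fewer than $\kappa$ open sets is open. In such a space, sets of size less than $\kappa$ are closed. The $P_{\om_1}$-spaces are the \emph{$P$-spaces}, and a \emph{weak $P$-space} is a space whose countable subsets are closed. The \emph{$\om$-modification} $X_\delta$ of $X$ carries the topology generated by the $G_\delta$ subsets of $X$. We write $\fd(\kappa)$ for the least size of a family $D\si{}^\kappa\kappa$ such that every member of ${}^\kappa\kappa$ lies everywhere strictly below a member of $D$. This is the usual dominating number at $\kappa$, and $\kappa^+\le\fd(\kappa)\le2^\kappa$.

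Pelant, Tkachenko, Tkachuk and Wilson \cite{PTTW} showed that $P$-spaces of character $\aleph_1$ are Whyburn. They asked whether the weak Whyburn property holds for all (regular Lindel\"of) $P$-spaces (Problem 3.5), for all regular $P$-spaces of cardinality $\aleph_1$ (Problem 3.6), and for $(\beta\om)_\delta$. Bella, Costantini and Spadaro \cite{BCS} constructed regular non weakly Whyburn $P$-spaces of cardinality $\fc$; an example of the same kind is due independently to Murtinov\'a \cite{Mu}. In \cite{BCS} there is also one of cardinality $\aleph_2$ under the weak Kurepa Hypothesis, and Questions 6 and 10 of that paper ask for ZFC examples of cardinality $\aleph_1$ and $\aleph_2$. To our knowledge, regular ZFC examples of size $\aleph_1$ were so far available only among weak $P$-spaces (see \cite{BCS} and \cite{Sp}). The later work \cite{SS}, on the related notion of discrete generability, assumes CH and $2^{\aleph_1}=\aleph_2$.

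In Section 2 we determine the least cardinality and the least character of a non weakly Whyburn $P_\kappa$-space, with no extra axioms. In Section 3 we turn to the weight and settle the question about $\beta\om$. The least weight of a regular example lies between $\aleph_2$ and $\aleph_{\om+1}$, but we have not been able to compute it. Section 4 deals with Lindel\"of spaces.

\section{The smallest non weakly Whyburn $P$-spaces}

This section is devoted to the following result. Its case $\kappa=\om_1$ solves Problem 3.6 of \cite{PTTW} and Question 6 of \cite{BCS}. Adding isolated points, one gets regular examples of every uncountable cardinality, which takes care of Question 10 as well.

\begin{Th}\label{main}
Let $\kappa$ be an uncountable regular cardinal. Among the $P_\kappa$-spaces which are not weakly Whyburn:
\begin{enumerate}
\item the least cardinality is $\kappa$;
\item the least character is $\kappa^+$;
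\item the least character, and the least weight, of a space of cardinality $\kappa$ is $\fd(\kappa)$.
\end{enumerate}
Each of these minima is attained by a zero-dimensional space.
\end{Th}

We begin with the lower bounds. For $\kappa=\om_1$, case (a) below is in \cite{PTTW}. Case (b) adapts the familiar argument for countable spaces of character less than $\fd$; compare \cite{BY}, \cite{Mu} and \cite[Theorem 3]{BS}.

\begin{Prop}\label{lower}
Let $X$ be a $P_\kappa$-space and $x\in\overline A\stm A$. Suppose that either {\rm(a)} $\chi(x,X)\le\kappa$, or {\rm(b)} $|X|\le\kappa$ and $\chi(x,X)<\fd(\kappa)$. Then some almost closed subset of $A$ converges to $x$.
\end{Prop}

\begin{proof}
In both cases there is a decreasing sequence $\langle U_\alpha:\alpha<\kappa\rangle$ of neighbourhoods of $x$ with $\bigcap_\alpha\overline{U_\alpha}=\{x\}$. Suppose $F=\bigcup_{\alpha<\kappa}F_\alpha$, where $F_\alpha\si A\cap U_\alpha$ and $|F_\alpha|<\kappa$. Each set $\bigcup_{\beta<\alpha}F_\beta$ is closed, so $\overline F\si F\cup\overline{U_\alpha}$ for every $\alpha$. Hence $\overline F\si F\cup\{x\}$, and we only have to arrange that $x\in\overline F$.

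In case (a), let the $U_\alpha$ form a local base and let each $F_\alpha$ be a singleton. In case (b), write $A=\{a_\beta:\beta<\kappa\}$ and fix a local base $\mathcal V$ at $x$ of size less than $\fd(\kappa)$. For $V\in\mathcal V$ put $f_V(\alpha)=\min\{\beta:a_\beta\in V\cap U_\alpha\}$. There is $g\in{}^\kappa\kappa$ such that every $V\in\mathcal V$ satisfies $f_V(\alpha)\le g(\alpha)$ for some $\alpha$. With $F_\alpha=\{a_\beta:\beta\le g(\alpha)\}\cap U_\alpha$, the set $F$ meets every member of $\mathcal V$.
\end{proof}

Most of our examples are products. Let $I$ be a proper ideal on a set $Z$ which contains the singletons, and let $\cof(I)$ be the least size of a cofinal subfamily of $I$. We denote by $L(I)$ the space $Z\cup\{\infty\}$ in which the points of $Z$ are isolated and the neighbourhoods of $\infty$ are the complements of the members of $I$. It is a zero-dimensional Whyburn space of weight at most $|Z|+\cof(I)$, and it is a $P_\kappa$-space if $I$ is $\kappa$-complete.

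Let $\varphi$ map $Z$ into a space $K$. Call $x\in K$ a \emph{cluster point} of $M\si Z$ if $M\cap\varphi^{-1}(U)\notin I$ for every neighbourhood $U$ of $x$. Call $\varphi$ \emph{$I$-diffuse} if every subset of $Z$ which is not in $I$ has at least two cluster points. This property persists when $K$ is embedded in a larger space. The next lemma isolates the idea of \cite[Example 9]{BCS}, where $I=[\om_2]^{\le\om_1}$.

\begin{Lemma}\label{graph}
If there is an $I$-diffuse map $\varphi:Z\to K$, then $L(I)\times K$ is not weakly Whyburn.
\end{Lemma}

\begin{proof}
The graph $A$ of $\varphi$ is closed in $Z\times K$. Every subset $F$ of $A$ is the graph of $\varphi\uph M$ for some $M\si Z$, and $(\infty,x)\in\overline F$ exactly when $x$ is a cluster point of $M$. So $\overline F\stm A$ is empty if $M\in I$, and has at least two points otherwise. Since $Z\notin I$, the set $A$ is not closed.
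\end{proof}

We shall get diffuse maps from trees. Fix uncountable regular cardinals $\kappa_n$ $(n<\om)$ and functions $f_z\in\prod_n\kappa_n$ $(z\in Z)$. Put
\[
T=\bigcup_{n<\om}\prod_{i<n}\kappa_i,\qquad K=T\cup\{f_z:z\in Z\}.
\]
Make the points $f_z$ isolated, and take as a local base at $s\in T$ the sets
\[
V(s,\beta)=\{s\}\cup\{x\in K:s\subsetneq x\text{ and }x(|s|)\ge\beta\}\qquad(\beta<\kappa_{|s|}).
\]
We refer to $K$ as the \emph{tree space} of the family $\langle f_z:z\in Z\rangle$. For $M\si Z$ and $t\in T$, let $M[t]=\{z\in M:t\si f_z\}$. We say that $s\in T$ \emph{splits} $M$ if $M[s\cat\alpha]\notin I$ for unboundedly many $\alpha<\kappa_{|s|}$.

\begin{Lemma}\label{tree}
The tree space $K$ is a zero-dimensional $P_\kappa$-space of weight at most $|K|$, where $\kappa=\min_n\kappa_n$. If every subset of $Z$ which is not in $I$ is split by some $s\in T$, then $z\mapsto f_z$ is $I$-diffuse.
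\end{Lemma}

\begin{proof}
If $t\in T\cap V(s,\beta)$ and $t\ne s$, then $V(t,0)\si V(s,\beta)$. So we have defined a topology in which each $V(s,\beta)$ is open. Now let $t\in T\stm V(s,\beta)$. If $t\subsetneq s$, then $V(t,s(|t|)+1)$ misses $V(s,\beta)$; otherwise $V(t,0)$ does. Thus $V(s,\beta)$ is also closed. For fixed $s$ these sets form a decreasing sequence of regular length $\kappa_{|s|}\ge\kappa$ with intersection $\{s\}$. The first assertion follows.

Any node which splits a subset of $M$ is a cluster point of $M$. Given $M\notin I$, let $s$ split $M$, choose $\alpha$ with $M[s\cat\alpha]\notin I$, and let $t$ split $M[s\cat\alpha]$. As $s$ does not split $M[s\cat\alpha]$, the cluster points $s$ and $t$ are distinct.
\end{proof}

We can now give the main example. It uses ladder systems, whose topological use as subsets of ${}^\om\om_1$ goes back to Stone \cite{St}, and the classical pressing down argument for them.

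\begin{Ex}\label{ladder}
For every uncountable regular $\kappa$ there is a zero-dimensional $P_\kappa$-space of cardinality $\kappa$ and weight at most $\fd(\kappa)$ which is not weakly Whyburn.
\end{Ex}

\begin{proof}
Let $Z$ be the set of ordinals below $\kappa$ of cofinality $\om$, and let $I$ consist of the subsets of $Z$ which are nonstationary in $\kappa$. For $\delta\in Z$ choose an increasing cofinal map $f_\delta:\om\to\delta$. Let $K$ be the tree space of this family, with $\kappa_n=\kappa$ for all $n$. Then $L(I)\times K$ is a zero-dimensional $P_\kappa$-space of cardinality $\kappa$.

Suppose that a stationary set $M\si Z$ is split by no node. For each $s\in T$ fix $\beta_s<\kappa$ such that $M[s\cat\alpha]$ is nonstationary for all $\alpha\ge\beta_s$. By the regularity of $\kappa$, there is $\gamma<\kappa$ such that
\[
\beta_s\le\gamma\quad\text{for all }s\in{}^{<\om}\gamma.\tag{$*$}
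\]
For $\delta\in M$ with $\delta>\gamma$, let $n_\delta$ be the least $n$ with $f_\delta(n)\ge\gamma$. On a stationary set, $n_\delta$ has a constant value $n$. Applying the Pressing Down Lemma $n+1$ times, we find a stationary subset on which $f_\delta\uph(n+1)$ has a constant value $s\cat\alpha$. Here $s\in{}^{<\om}\gamma$ and $\alpha\ge\gamma\ge\beta_s$, yet $M[s\cat\alpha]$ is stationary. This is a contradiction. By Lemmas \ref{tree} and \ref{graph}, $L(I)\times K$ is not weakly Whyburn.

For the weight, it suffices to see that $\cof(I)\le\fd(\kappa)$. Given $f\in{}^\kappa\kappa$, let $C_f$ be the club of limit ordinals closed under $f$. If $C$ is a club and $f(\alpha)>\min(C\stm\alpha)$ for all $\alpha$, then $C_f\si C$. So a dominating family yields a base for the club filter.
\end{proof}

By \cite[Corollary 24]{BCS}, the product of a Whyburn and a weakly Whyburn $P$-space is weakly Whyburn when both factors are Lindel\"of. Our example shows that one Lindel\"of factor is not enough.

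\begin{Cor}
There are two zero-dimensional Whyburn $P$-spaces of cardinality $\aleph_1$, one of them Lindel\"of, whose product is not weakly Whyburn.
\end{Cor}

\begin{proof}
Take $L(I)$ and $K$ from Example \ref{ladder}, with $\kappa=\om_1$. The space $K$ is Whyburn by Proposition \ref{lower}(a). Given an open cover of $K$, choose $\beta_s$ so that $V(s,\beta_s)$ lies in a member of the cover, and take $\gamma<\om_1$ satisfying $(*)$. If $x\in K$ takes a value $\ge\gamma$, for the first time at $n$, then $x\in V(s,\beta_s)$ for $s=x\uph n\in{}^{<\om}\gamma$. The other points of $K$ are the members of ${}^{<\om}\gamma$ and the $f_\delta$ with $\delta\le\gamma$, and these are countably many. So there is a countable subcover.
\end{proof}

Since $\fd(\kappa)$ may exceed $\kappa^+$, an example of minimal character requires a different construction. We use a tree of maximal almost disjoint families in which every infinite branch has empty intersection. This device comes from the work of Balcar and Vop\v{e}nka on the non-distributivity of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$; see \cite{BV} and \cite{BaS}.

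\begin{Ex}\label{char}
For every uncountable regular $\kappa$ there is a zero-dimensional $P_\kappa$-space of character at most $\kappa^+$ which is not weakly Whyburn.
\end{Ex}

\begin{proof}
Put $\lambda=\kappa^+$. Call a subset of $\lambda$ \emph{large} if it has size $\lambda$, and \emph{small} otherwise. A union of $\kappa$ small sets is small. Say that a large set $D\si B$ is \emph{thin in $B$} if $\otp(D\cap\alpha)<\otp(B\cap\alpha)$ for every $\alpha\in D$. If $\{b_\xi:\xi<\lambda\}$ is the increasing enumeration of a large subset of $B$, then $\{b_{\xi+1}:\xi<\lambda\}$ is thin in $B$. For each large $B$, fix a maximal family $S(B)$ of sets thin in $B$ with pairwise small intersections. By the previous remark, every large subset of $B$ has large intersection with a member of $S(B)$.

Let $\cT_0=\{\lambda\}$, $\cT_{n+1}=\bigcup\{S(B):B\in\cT_n\}$ and $\cT=\bigcup_n\cT_n$. Under reverse inclusion, $\cT$ is a tree of height $\om$. The immediate successors of $B$ are the members of $S(B)$, and incomparable nodes have small intersection.

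\smallskip\noindent\textbf{Claim 1.} For every large $F$ there is $B\in\cT$ such that at least $\kappa$ members of $S(B)$ have large intersection with $F$.

\smallskip
Otherwise the subtree $\cT_F=\{B\in\cT:B\cap F\text{ is large}\}$ has size at most $\kappa$. For $B\in\cT_F$, the set $R_B=(F\cap B)\stm\bigcup(S(B)\cap\cT_F)$ is small, by the maximality of $S(B)$. Pick $\alpha\in F$ outside all the $R_B$. Starting from $B_0=\lambda$, we can then choose $B_{n+1}\in S(B_n)\cap\cT_F$ with $\alpha\in B_{n+1}$. The ordinals $\otp(B_n\cap\alpha)$ form an infinite decreasing sequence, which is absurd.

\smallskip
For $B\in\cT$, let $E(B)$ be a maximal subfamily of $[S(B)]^\kappa$ whose pairwise intersections have size less than $\kappa$. Put $Y=\bigcup_{B\in\cT}E(B)$. Enumerate each $e\in Y$ without repetitions as $\{D^e_j:j<\kappa\}$, and let $\cF_e$ be the filter on $\lambda$ generated by the sets
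\[
C(e,i,\beta)=\Big(\bigcup_{i\le j<\kappa}D^e_j\Big)\stm\beta\qquad(i<\kappa,\ \beta<\lambda).
\]
This filter is proper and $\kappa$-complete, and it contains the complement of every small set.

\smallskip\noindent\textbf{Claim 2.} Let $e,e'\in Y$ be distinct. Then $\cF_{e'}$ contains either $C=C(e,i,\beta)$ or its complement, and some member of $\cF_e$ is disjoint from some member of $\cF_{e'}$.

\smallskip
Let $e\in E(B)$ and $e'\in E(B')$. Suppose first that $B'$ is not a proper subset of $B$. Then $\bigcup e$ has small intersection with a member of $\cF_{e'}$, namely with
\begin{itemize}
\item $\bigcup e'$, if $B$ and $B'$ are incomparable;
\item $\bigcup(e'\stm e)$, if $B=B'$;
\item $\bigcup(e'\stm\{D'\})$, if $B\si D'\in S(B')$.
\end{itemize}
So $\lambda\stm\bigcup e\in\cF_{e'}$, and both assertions hold. Now suppose that $B'\si D\in S(B)$. Then $D\in\cF_{e'}$, and either $D\stm\beta\si C$ or $D\cap C$ is small. This gives the first assertion. The second follows from the previous case by exchanging $e$ and $e'$.

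\smallskip
Let $X=\lambda\cup Y$, and for $C\si\lambda$ put $\widehat C=C\cup\{e\in Y:C\in\cF_e\}$. Make the points of $\lambda$ isolated, and take $\{\widehat C:C\in\cF_e\}$ as a local base at $e\in Y$. Every $\widehat C$ is open. By Claim 2, $X$ is Hausdorff and the sets $\widehat{C(e,i,\beta)}$ are closed. Thus $X$ is a zero-dimensional $P_\kappa$-space of character at most $\lambda$.

A point $e$ is in the closure of $F\si\lambda$ if and only if $F$ meets every member of $\cF_e$. In particular, small sets are closed. Let $F$ be large. By Claim 1 and the maximality of the families $E(B)$, some $e\in Y$ has $\kappa$ members whose intersection with $F$ is large. Then $e\in\overline F$. Let $D$ be one of these members. The same argument gives a point $e'\in Y\cap\overline{F\cap D}$, and $e'\ne e$ because $\lambda\stm D\in\cF_e$. Hence $\lambda$ is not closed in $X$, and $\overline F\stm\lambda$ is never a singleton for $F\si\lambda$.
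\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $P_\kappa$-space of cardinality less than $\kappa$ is discrete, so Example \ref{ladder} gives (1). Proposition \ref{lower}(a) and Example \ref{char} give (2). Proposition \ref{lower}(b) and Example \ref{ladder} give (3).
\end{proof}

\section{Small weight and the $\om$-modification of $\beta\om$}

No fixed aleph is provably an upper bound for $\fc$ or for $\fd(\om_1)$, so the examples mentioned so far give no such bound on the weight in ZFC. We obtain one from the following theorem of Shelah \cite{Sh}: there are a strictly increasing sequence $\langle\kappa_n:n<\om\rangle$ of uncountable cardinals below $\aleph_\om$ and a sequence $\langle f_\xi:\xi<\om_{\om+1}\rangle$ which is increasing and cofinal in $\prod_n\kappa_n$ under eventual domination.

\begin{Ex}\label{scale}
There is a zero-dimensional $P$-space of cardinality $\aleph_{\om+1}$ and weight at most $\aleph_{\om+1}$ which is not weakly Whyburn.
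\end{Ex}

\begin{proof}
Let $Z=\om_{\om+1}$, let $I$ be the ideal of bounded subsets of $Z$, and let $K$ be the tree space of Shelah's sequence. Then $L(I)\times K$ has the required cardinality and weight. By Lemmas \ref{tree} and \ref{graph}, it suffices to split every unbounded $M\si Z$.

If no node splits $M$, choose $\beta_s<\kappa_{|s|}$ with $M[s\cat\alpha]\in I$ for all $\alpha\ge\beta_s$. There are fewer than $\kappa_n$ nodes of length $n$, so $g(n)=\sup\{\beta_s:|s|=n\}$ defines an element of $\prod_n\kappa_n$. Since $|T|=\aleph_\om$, the set
\[
N=\bigcup\{M[s\cat\alpha]:s\in T,\ \beta_s\le\alpha<\kappa_{|s|}\}
\]
is bounded. For $\xi\in M\stm N$ we have $f_\xi(n)<g(n)$ for all $n$. But $M\stm N$ is unbounded, so $f_\xi$ eventually dominates $g$ for some $\xi\in M\stm N$, a contradiction.
\end{proof}

Let $Q$ be the Cantor cube $\{0,1\}^{\fc}$. To apply our examples to $\beta\om$ we need two embedding lemmas. The proof of the first is van Douwen's argument for embedding $P$-spaces in $\beta\om$ (see \cite{vM}); we include it because we need the copy to be closed.

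\begin{Lemma}\label{retract}
The space $Q_\delta$ embeds as a closed subspace of $(\beta\om)_\delta$.
\end{Lemma}

\begin{proof}
Let $E$ be the Stone space of the algebra of regular open subsets of $Q$, and let $\pi:E\to Q$ be the continuous surjection which sends each ultrafilter to its limit. Regard $Q$ as a Boolean group, fix $p\in\pi^{-1}(0)$, and put $\sigma(x)=\{x+U:U\in p\}$. Then $\pi(\sigma(x))=x$. As $Q$ is ccc, every regular open set $U$ depends only on a countable set $a$ of coordinates. So whether $U\in\sigma(x)$, that is, whether $x+U\in p$, depends only on $x\uph a$. Thus $\sigma:Q_\delta\to E$ is continuous.

Since $Q$ is separable and $\pi$ is irreducible, $E$ is separable. Hence there is a continuous surjection $q:\beta\om\to E$. As $E$ is compact and extremally disconnected, $q$ has a continuous right inverse $j$, by Gleason's theorem \cite{G}. The maps $j\circ\sigma:Q_\delta\to(\beta\om)_\delta$ and $\pi\circ q:(\beta\om)_\delta\to Q_\delta$ are continuous, and $\pi\circ q\circ j\circ\sigma$ is the identity. So $Q_\delta$ is homeomorphic to a retract of $(\beta\om)_\delta$, and retracts are closed.
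\end{proof}

\begin{Lemma}\label{closed}
If $I$ is countably complete and $|Z|+\cof(I)\le\fc$, then $L(I)$ embeds as a closed subspace of $Q_\delta$.
\end{Lemma}

\begin{proof}
Identify $Q$ with $({}^\om2)^{\fc}$. The sets obtained by prescribing countably many coordinates form a base for $Q_\delta$. Let $\{N_\xi:\xi<\fc\}$ be cofinal in $I$, and let $r:Z\to{}^\om2\stm\{0\}$ be one-to-one. For $y\in L(I)$, define $h(y)(\xi)=r(y)$ if $y\in N_\xi$, and $h(y)(\xi)=0$ otherwise. Then $h(y)=0$ only for $y=\infty$.

If $v\in Q$ and $v(\xi)\ne0$, the open set $\{w:w(\xi)=v(\xi)\}$ contains $h(y)$ for at most one $y$. Hence $h$ is one-to-one, its range is closed, and the points of $h(Z)$ are isolated in the range. Finally, for countable $a\si\fc$, the preimage of $\{w:w\uph a=0\}$ is $L(I)\stm\bigcup_{\xi\in a}N_\xi$, and these sets form a local base at $\infty$.
\end{proof}

The next theorem answers the question from \cite{PTTW} repeated as Question 14 in \cite{BCS}. That CH implies (3) was noted in \cite{BCS}.

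\begin{Th}\label{beta}
The following are equivalent:
\begin{enumerate}
\item CH;
\item every $P$-space of weight at most $\fc$ is weakly Whyburn;
\item $(\beta\om)_\delta$ is weakly Whyburn;
\item $Q_\delta$ is weakly Whyburn.
\end{enumerate}
\end{Th}

\begin{proof}
Proposition \ref{lower}(a) gives (1)$\Rightarrow$(2). The weight of $(\beta\om)_\delta$ is at most $\fc^{\aleph_0}=\fc$, so (2)$\Rightarrow$(3). Lemma \ref{retract} gives (3)$\Rightarrow$(4).

Assume now that CH fails. We first find a countably complete ideal $I$ on a set $Z$, with $|Z|+\cof(I)\le\fc$, and an $I$-diffuse map into a zero-dimensional $P$-space $K$ of weight at most $\fc$. If $\fc>\aleph_\om$, we take them from Example \ref{scale}. If $2^{\aleph_1}=\fc$, we take them from Example \ref{ladder}, with $\kappa=\om_1$. Since $\fc\ne\aleph_\om$, the remaining case is $\fc=\aleph_n<2^{\aleph_1}$ with $2\le n<\om$.

In this case we use a counting argument of Baumgartner \cite{B1}. The tree ${}^{<\om_1}2$ has size $\aleph_n$. So it has a family of $\aleph_n$ subsets of size $\aleph_1$ such that every subset of size $\aleph_1$ is included in one of them. As $2^{\aleph_1}>\aleph_n$, a single member of this family contains all the proper initial segments of $\aleph_2$ different functions in ${}^{\om_1}2$. These functions form a subspace $K$ of $({}^{\om_1}2)_\delta$ of weight at most $\aleph_1$. Let $Z=K$ and $I=[K]^{\le\om_1}$, so that $\cof(I)=\aleph_2\le\fc$. If $M\notin I$, then all but at most $\aleph_1$ points of $M$ are complete accumulation points of $M$. Thus the identity map is $I$-diffuse.

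In every case $K$ embeds in $Q$, and the same map embeds it in $Q_\delta$ because $K$ is a $P$-space. By Lemma \ref{graph}, $L(I)\times Q_\delta$ is not weakly Whyburn. By Lemma \ref{closed}, it is a closed subspace of $Q_\delta\times Q_\delta$, which is homeomorphic to $Q_\delta$. So (4) fails.
\end{proof}

By Proposition \ref{lower}, no example has weight less than $\aleph_2$. The space constructed in \cite{BCS} from a weak Kurepa tree has weight exactly $\aleph_2$. Here is another hypothesis which suffices.

\begin{Prop}\label{aron}
If there is an $\aleph_2$-Aronszajn tree, then there is a zero-dimensional $P$-space of cardinality and weight $\aleph_2$ which is not weakly Whyburn.
\end{Prop}

\begin{proof}
Let $(Z,<)$ be such a tree and $I=[Z]^{\le\om_1}$. Put $\varphi(t)=\{v\in Z:v<t\}$, and regard $K=\varphi(Z)$ as a subspace of $(\{0,1\}^Z)_\delta$. Since $[Z]^{\le\om}$ has a cofinal subfamily of size $\aleph_2$, the weight of $K$ is at most $\aleph_2$. By Lemma \ref{graph} it suffices to show that $\varphi$ is $I$-diffuse.

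Let $M\notin I$, and let $R$ be the subtree of nodes with $\aleph_2$ members of $M$ above them. The levels of $Z$ have size at most $\aleph_1$, so $R$ is nonempty and each of its nodes has extensions in $R$ on all higher levels. As there is no chain of size $\aleph_2$, each node of $R$ has two incomparable extensions in $R$. Hence there are unboundedly many $\delta<\om_2$ of cofinality $\om_1$ such that each node of $R$ of height less than $\delta$ has two such extensions of height less than $\delta$. Take such a $\delta$ and a node $u\in R$ of height $\delta$. We show that $b=\varphi(u)$ is a cluster point of $M$; different ordinals $\delta$ then give different cluster points.

Let $a\si Z$ be countable. Since $b$ has cofinality $\om_1$, there is $t\in b$ such that every $v\in a$ satisfies either $b\si\varphi(v)$ or $t\not\le v$. Choose $t'\in R\stm b$ above $t$ and of height less than $\delta$. Let $m>t'$ and $v\in a$. If $b\si\varphi(v)$, then $v\notin b$, and $v$ is incomparable with $t'$, so $v\notin\varphi(m)$. If $t\not\le v$, then each of the conditions $v\in b$ and $v\in\varphi(m)$ is equivalent to $v<t$. Thus $\varphi(m)\cap a=b\cap a$ for the $\aleph_2$ elements $m$ of $M$ above $t'$.
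\end{proof}

\begin{Quest}
Is there in ZFC a regular $P$-space of weight $\aleph_2$ which is not weakly Whyburn?
\end{Quest}

In a model with no such space there are no $\aleph_2$-Aronszajn trees, so $\aleph_2$ is weakly compact in $L$ (see \cite{Mi}). In such a model there are also no weak Kurepa trees and, by Example \ref{lind} below, $\fb(\om_1)>\aleph_2$.

\section{Lindel\"of examples}

Every Lindel\"of $P$-space of cardinality $\aleph_1$ is Whyburn \cite{PTTW}. Under CH this fails for weak $P$-spaces, even for the weak Whyburn property \cite[Theorem 7]{BCS}, and Question 8 of \cite{BCS} asks whether CH is needed. It is not. We use the following theorem of Moore \cite[Section 5]{Mo}. There is $c:[\om_1]^2\to2$ such that, for every $k\ge1$, every uncountable pairwise disjoint $\mathcal A\si[\om_1]^k$, every uncountable $B\si\om_1$ and every $\varepsilon:k\to2$, there are $a\in\mathcal A$ and $\beta\in B$ with $\max a<\beta$ and $c(a(m),\beta)=\varepsilon(m)$ for all $m<k$. Here $a(0),\dots,a(k-1)$ lists $a$ in increasing order.

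\begin{Ex}
There is a zero-dimensional Lindel\"of weak $P$-space of cardinality and weight $\aleph_1$ which is not weakly Whyburn.
\end{Ex}

\begin{proof}
We modify Moore's $L$-space so that its countable subsets become closed. Let $h:\om_1\to\om_1$ take every value uncountably often. Define $x_\beta\in\{0,1\}^{\om_1}$ as follows. For $\alpha<\beta$ put $x_\beta(\alpha)=c(\alpha,\beta)$, and for $\alpha\ge\beta$ put $x_\beta(\alpha)=1$ if and only if $h(\alpha)=\beta$. Give $K=\{x_\beta:\beta<\om_1\}$ the subspace topology from the Cantor cube. If $S\si\om_1$ is countable and $\beta\notin S$, take $\alpha$ above $S\cup\{\beta\}$ with $h(\alpha)=\beta$. The coordinate $\alpha$ separates $x_\beta$ from $\{x_\gamma:\gamma\in S\}$. So the points $x_\beta$ are distinct and $K$ is a weak $P$-space.

Suppose that $K$ is not hereditarily Lindel\"of. Then there are ordinals $\beta_i$ and finite functions $p_i\si x_{\beta_i}$ $(i<\om_1)$ such that $p_i\not\si x_{\beta_j}$ whenever $i<j$. Thinning out, we may assume that the domains of the $p_i$ form a $\Delta$-system, with a root $r$ on which all the $p_i$ agree. We may also assume that the sets $a_i=\operatorname{dom}(p_i)\stm r$ have a common size $k\ge1$, that $\varepsilon(m)=p_i(a_i(m))$ does not depend on $i$, and that $\beta_j<\min a_i$ for $j<i$. Apply Moore's theorem to $\{a_i:i\text{ even}\}$ and $\{\beta_j:j\text{ odd}\}$. We get $i\ne j$ with $\max a_i<\beta_j$ and $p_i\si x_{\beta_j}$. The inequality forces $i<j$, a contradiction.

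It follows that all but countably many points of an uncountable $M\si K$ are condensation points of $M$. So the identity of $K$ is $I$-diffuse for $I=[K]^{\le\om}$, and $X=L(I)\times K$ is not weakly Whyburn. It is a zero-dimensional weak $P$-space of cardinality and weight $\aleph_1$. In any cover of $X$ by open boxes, countably many members cover $\{\infty\}\times K$. These may be taken to meet $\{\infty\}\times K$, so what they leave uncovered lies in $N\times K$ for a countable $N$. Thus $X$ is Lindel\"of.
\end{proof}

We now return to $P$-spaces. It was observed in \cite{BCS} that the space of size $\aleph_2$ obtained by forcing in \cite{KT} is a Lindel\"of $P$-space which is not weakly Whyburn. We show that cardinality $\aleph_2$ and character $\aleph_2$ cannot be reached in ZFC, by placing the least size of such a space in relation to two cardinal invariants.

Write $A\si^*B$ if $A\stm B$ is countable. The cardinal $\fp(\om_1)$ is the least size of a family of subsets of $\om_1$ such that every countable subfamily has uncountable intersection, but no uncountable set is $\si^*$ all its members. The cardinal $\fb(\om_1)$ is the least size of a subset of ${}^{\om_1}\om_1$ which is unbounded modulo countable sets. There is a $\si^*$-decreasing sequence of $\fb(\om_1)$ clubs of $\om_1$ such that no uncountable set is $\si^*$ all of them; see \cite{FMSS}. The use of such clubs below is modelled on the proof that $\mathcal P(\om_1)/[\om_1]^{\le\om}$ collapses $\fb(\om_1)$ \cite{BaS}. The example also gives a negative answer to Problem 3.5 of \cite{PTTW} in ZFC.

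\begin{Ex}\label{lind}
There is a zero-dimensional Lindel\"of $P$-space of cardinality $\fb(\om_1)$ which is not weakly Whyburn. If $\fb(\om_1)=\aleph_2$, its weight is $\aleph_2$.
\end{Ex}

\begin{proof}
Put $\mu=\fb(\om_1)$, and let $\langle C_\xi:\xi<\mu\rangle$ be a sequence of clubs as above, all containing $0$. Define $\rho_\xi(\alpha)=\max(C_\xi\cap(\alpha+1))$ for $\alpha<\om_1$. Each $\rho_\xi$ is a countable-to-one map into $C_\xi$. Let $J$ be the disjoint union of $\om_1$ and the set of pairs $(\xi,\zeta)$ with $\xi<\zeta<\mu$. For $\alpha<\om_1$ and finite $s\si\mu$, define $x_\alpha,y_s\in\{0,1\}^J$ by
\begin{align*}
x_\alpha(\beta)&=1\iff\beta=\alpha,& x_\alpha(\xi,\zeta)&=1\iff\rho_\xi(\alpha)\ne\rho_\zeta(\alpha),\\
y_s(\beta)&=0,& y_s(\xi,\zeta)&=1\iff\xi<\eta\le\zeta\text{ for some }\eta\in s.
\end{align*}
Let $X$ be the subspace of $(\{0,1\}^J)_\delta$ formed by these points. It has cardinality $\mu$. If $\mu=\aleph_2$, then $[J]^{\le\om}$ has a cofinal subfamily of size $\aleph_2$, so the weight of $X$ is at most $\aleph_2$.

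\emph{$X$ is Lindel\"of.} Let $\cU$ be an open cover. Take a countable elementary submodel $N$ of a large $H(\theta)$ containing $\cU$ and the objects just defined, and put $\delta=N\cap\om_1$. The points $x_\alpha$ with $\alpha<\delta$ belong to $N$, so they are covered by $\cU\cap N$. Let $x$ be any other point of $X$; it vanishes on $\delta$. We claim that $\mu\cap N$ can be partitioned into finitely many convex pieces so that, for $\xi<\zeta$ in $\mu\cap N$, we have $x(\xi,\zeta)=0$ exactly when $\xi$ and $\zeta$ lie in the same piece. This is clear if $x$ is some $y_s$. Let $x=x_\alpha$ with $\alpha\ge\delta$. For $\xi<\zeta$ in $\mu\cap N$, elementarity gives $\delta\in C_\zeta$ and $C_\zeta\stm\delta\si C_\xi$. Hence $\rho_\zeta(\alpha)\in C_\xi$, and so $\rho_\zeta(\alpha)\le\rho_\xi(\alpha)$. A non-increasing sequence of ordinals takes only finitely many values, and the claim follows.

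Let $s$ be the set of minima of the pieces. Then $y_s\in N$, and $y_s$ agrees with $x$ on $J\cap N$. By elementarity there are $U\in\cU\cap N$ and a countable set $a\si J$ in $N$ such that $U$ contains all points of $X$ which agree with $y_s$ on $a$. As $a\si N$, we get $x\in U$. Thus $\cU\cap N$ covers $X$.

\emph{$X$ is not weakly Whyburn.} The set $A=\{x_\alpha:\alpha<\om_1\}$ is uncountable and consists of isolated points, so it is not closed. Suppose that $F\si\om_1$ and that $y_s$ is the only point outside $A$ in the closure of $\{x_\alpha:\alpha\in F\}$. Then $F$ is uncountable. Fix $\xi<\mu$ above all members of $s$. For each $\zeta>\xi$ we have $y_s(\xi,\zeta)=0$, so the set $\{x_\alpha:\alpha\in F,\ x_\alpha(\xi,\zeta)=1\}$ is closed and discrete, hence countable. Therefore the uncountable set $\{\rho_\xi(\alpha):\alpha\in F\}$ is $\si^*C_\zeta$ for all $\zeta>\xi$. This contradicts the choice of the clubs.
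\end{proof}

The proof of the next result follows the usual pattern for compact spaces of small character.

\begin{Th}[{[$\fp(\om_1)>\aleph_2$]}]\label{pos}
Every Lindel\"of $P$-space $X$ whose character or cardinality is at most $\aleph_2$ is weakly Whyburn.
\end{Th}

\begin{proof}
A Lindel\"of $P$-space is regular, hence zero-dimensional. If $|X|\le\aleph_2$, each point is the intersection of at most $\aleph_2$ clopen sets. Their countable intersections form a local base by the Lindel\"of property, and $[\om_2]^{\le\om}$ has a cofinal subfamily of size $\aleph_2$. So in both cases $\chi(X)\le\aleph_2$. Let $A\si X$ be non-closed.

\noindent Case 1: there are $D\in[A]^{\om_1}$ and $x\in\overline D\stm A$. Every countable intersection of neighbourhoods of $x$ meets $D$ in an uncountable set. By hypothesis there is an uncountable $F\si D$ with $F\si^*U$ for every neighbourhood $U$ of $x$. Since countable sets are closed, $\overline F=F\cup\{x\}$.

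\noindent Case 2: every subset of $A$ of size at most $\aleph_1$ has its closure in $A$. Take $x\in\overline A\stm A$ and a clopen local base $\{U_\xi:\xi<\om_2\}$ at $x$. Given $\eta<\om_2$, list $\{U_\xi:\xi\le\eta\}$ as $\{W_i:i<\om_1\}$ and pick $a_i\in A\cap\bigcap_{j\le i}W_j$. The closure $H$ of $\{a_i:i<\om_1\}$ is a Lindel\"of subset of $A$, and any countably many of the closed sets $H\cap W_i$ have a common point. So there is $x_\eta\in A\cap\bigcap_{\xi\le\eta}U_\xi$. Put $F=\{x_\eta:\eta<\om_2\}$. Then $x\in\overline F$, and for each $\xi$ we have
\[
\overline F\si\overline{\{x_\eta:\eta<\xi\}}\cup U_\xi\si A\cup U_\xi.
\]
Hence $\overline F\stm A=\{x\}$.
\end{proof}

Under GCH we have $\fb(\om_1)=\aleph_2$. On the other hand, CH together with $\fp(\om_1)>\aleph_2$ holds in the models of Baumgartner's Axiom with $2^{\aleph_1}>\aleph_2$ (see \cite{B2} and \cite{T}). So Example \ref{lind} and Theorem \ref{pos} give the following.

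\begin{Cor}
The existence of a non weakly Whyburn Lindel\"of $P$-space of cardinality $\aleph_2$ is independent of ZFC+CH. The same is true with character in place of cardinality.
\end{Cor}

It is consistent that $\fp(\om_1)=\aleph_2<\fb(\om_1)$ (see \cite{FMSS}), and our results do not decide what happens in that case.

\begin{Quest}
Does $\fp(\om_1)=\aleph_2$ imply that some Lindel\"of $P$-space of cardinality $\aleph_2$ is not weakly Whyburn?
\end{Quest}

\end{document}
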